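\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Gt}{\widetilde\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\hht}{\mathsf{ht}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\dep}{dep}
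\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A symmetric $q,t,u$-Catalan polynomial for Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define $C_n(q,t,u)$ by an explicit finite sum, over sequences of partitions, of products of modified Macdonald polynomials, and we prove that it is an integer polynomial symmetric in all three parameters. Setting one parameter to $0$ gives the $q,t$-Catalan polynomial. Setting two parameters to $1$ enumerates the intervals of the Tamari lattice by the length of a longest chain. For $n\le4$ the polynomial is the trigraded Hilbert series of the alternating trivariate diagonal harmonics.

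The formula treats $u$ quite differently from $q$ and $t$. We prove the symmetry by expressing it through Euler characteristics of canonical complexes on symmetric powers of $\C^3$. These complexes decompose into pieces built from Hilbert schemes of the plane, so the Hilbert scheme of $\C^3$ is never used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $\fS_n$ permute $d$ sets of $n$ variables simultaneously, and consider the alternating component of the ring of coinvariants. For $d=2$, its bigraded Hilbert series is the $q,t$-Catalan polynomial $C_n(q,t)$. This polynomial first appeared as a sum of rational functions indexed by partitions, found by Garsia and Haiman \cite{GH96}. Garsia and Haglund \cite{GHag02} later turned that sum into a sum over Dyck paths, and Haiman \cite{Hai01,Hai02} identified it with the Hilbert series by means of the Hilbert scheme of points in the plane.

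For $d=3$, Haiman's computations \cite{Hai94} pointed to the dimension $\frac{2}{n(n+1)}\binom{4n+1}{n-1}$, which is also the number of intervals in the Tamari lattice \cite{Cha06}. Bergeron and Pr\'eville-Ratelle \cite{BPR12} proposed that two of the three gradings are given by the length of a longest chain in an interval and by the dinv statistic of its top element. No statistic is known for the third grading; see \cite{Pons23}. To our knowledge there has also been no three-parameter analogue of the Garsia--Haiman sum, even a conjectural one.

Chau, Daugherty, Grate, Haiman, Mart\'inez Mori, and Pun \cite{ST26} studied the longest-chain statistic $\hht$ in their stable Tamari lattice $(\N^n,\le_T)$. In their notation, the polynomial that enumerates classical Tamari intervals by height is
\[
F_{\delta_n}(q)=\sum_{\mathbf a\le_T\mathbf b\le_T\delta_n}q^{\hht(\mathbf a,\mathbf b)},\qquad \delta_n=(n-1,\ldots,1,0).
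\]
Their reversal conjecture has since been settled by Mathew \cite{Mat26}. They close by asking for refinements of their height generating functions that bear on the missing third grading.

A refinement suited to three sets of variables must be symmetric in three parameters, must restrict to $C_n(q,t)$, and must specialize to $F_{\delta_n}(q)$. The natural source of such a formula would be localization on the Hilbert scheme of $\C^3$. That scheme is singular, however, and Ercan \cite{Erc26} has shown that the normality and polygraph theorems behind the planar theory fail in dimension three. We give a formula with the three required properties that involves only ordinary Macdonald polynomials.

\subsection{Overview of results}

Let $\Ht_\mu$ be the modified Macdonald polynomials, let $M=(1-q)(1-t)$, and let $B_\mu$, $T_\mu$, $w_\mu$ have their usual meanings, recalled in Section~\ref{sec:formula}. We define
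\begin{equation}\label{eq:main}
C_n(q,t,u)=\sum_{(\mu^0,\ldots,\mu^r)}\ \prod_{h=0}^r u^{h|\mu^h|}\,\frac{T_{\mu^h}^2\,\Ht_{\mu^h}[MB_{\mu^{h-1}}]}{w_{\mu^h}}.
\end{equation}
The sum runs over all sequences of nonempty partitions of total size $n$, and $\mu^{-1}=(1)$. The terms with $r=0$ form the Garsia--Haiman sum, so $C_n(q,t,0)=C_n(q,t)$.

Our main result is Theorem~\ref{thm:symmetry}: \emph{for every $n$, $C_n(q,t,u)$ lies in $\Z[q,t,u]$ and is invariant under all permutations of $q,t,u$.} In Theorem~\ref{thm:tamari}, we prove that
\[
C_n(q,1,1)=F_{\delta_n}(q).
\]
Thus $C_n$ is the character of a virtual representation of $GL_3$ whose dimension is the number of Tamari intervals, and each of its three gradings is distributed like the height. The first values are
\[
C_2=s_1,\qquad C_3=s_3+s_{11},\qquad C_4=s_6+s_{41}+s_{31}+s_{111},
\]
where $s_\lambda=s_\lambda(q,t,u)$. These are the characters of the alternating trivariate harmonics; see \cite{Ber13}. Already at $t=0$, the symmetry in $q$ and $u$ is the joint symmetry of area and bounce on Dyck paths.

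In Section~\ref{sec:formula}, we prove the Tamari specialization and derive a second expansion of \eqref{eq:main}. In Section~\ref{sec:diagonals}, we introduce an explicit complex $\cC$ of polynomials in points of $\C^3$, and we determine its leading terms in the third coordinate wherever few points collide. In Section~\ref{sec:planar}, we extend these leading terms across the remaining collisions, using products of Hilbert schemes of the plane. The key estimate is Proposition~\ref{prop:bounds}, which separates the cohomology of the extensions from their local cohomology by three degrees. In Section~\ref{sec:symmetry}, this gap lets us assemble them into a canonical extension of $\cC$. That extension does not depend on the order of the coordinates, and its Euler characteristic is given by the second expansion.

We do not prove that $C_n(q,t,u)$ has nonnegative coefficients, or that it is the Hilbert series of the alternating harmonics for every $n$. It arises as an Euler characteristic, and both statements may fail for large $n$. We also do not identify $C_n(q,t,1)$ with the joint distribution of height and dinv.

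\section{The three-parameter formula}\label{sec:formula}

\subsection{Basic definitions}

We use plethystic notation, with $\Omega[X]=\sum_{n\ge0}h_n[X]$. The cells of a partition $\mu$ are the pairs $(i,j)\in\N^2$ with $i<\mu_{j+1}$. With sums and products over cells, set
\[
B_\mu=\sum q^it^j,\quad T_\mu=\prod q^it^j,\quad \Pi_\mu(a)=\prod(1-aq^it^j),\quad
w_\mu=\prod(q^{\mathrm{arm}}-t^{\mathrm{leg}+1})(t^{\mathrm{leg}}-q^{\mathrm{arm}+1}).
\]
We abbreviate $D_\mu=1-MB_\mu$, $\omega_\mu=T_\mu^2/w_\mu$, and $\tau_\mu=(-1)^{|\mu|}T_\mu$. Then $\Ht_\mu[1-a]=\Pi_\mu(a)$ and $\Ht_\mu[-1]=\tau_\mu$. Put $S_{\mu\nu}=\Ht_\nu[-D_\mu]/\tau_\nu$. We need the Cauchy formula, Macdonald--Koornwinder duality, and the identity of Garsia, Haiman, and Tesler; see \cite{GHT99} for all three. In our notation they read
\begin{align}
\sum_\rho\frac{(-1)^{|\rho|}}{w_\rho}\Ht_\rho[X]\Ht_\rho[Y]&=\Omega[-XY/M],\label{eq:cauchy}\\
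\Pi_\mu(a)\Ht_\nu[1-aD_\mu]&=\Pi_\nu(a)\Ht_\mu[1-aD_\nu],\label{eq:duality}\\
\sum_\rho\frac{(-1)^{|\rho|}}{w_\rho}S_{\nu\rho}\Ht_\rho[X]&=\Omega[-X/M]\,\Ht_\nu[X+1].\label{eq:GHT}
\end{align}
The leading coefficient in $a$ of \eqref{eq:duality} gives $S_{\mu\nu}=S_{\nu\mu}$.

\begin{definition}\label{def:Psi}
Let $\sA(v,a)$ be the matrix, indexed by all partitions, with entries
\[
\sA(v,a)_{\mu\nu}=\omega_\nu v^{|\nu|}\Ht_\nu[1-aD_\mu].
\]
Let $\Psi(v,a)$ be the column vector over $\Q(q,t)[a][[u,v]]$ such that $\Psi_\mu(0,a)=1$ for all $\mu$ and
\[
\Psi(v,a)=\sA(v,a)\Psi(uv,a).
\]
\end{definition}

Iterating the equation shows that $\Psi$ exists and is unique. Its coefficient of $v^n$ has degree at most $n$ in $a$. At $a=1$ we have $1-D_\mu=MB_\mu$ and $\Psi_\varnothing=1$, so
\begin{equation}\label{eq:PsiC}
\Psi_{(1)}(v,1)=\sum_{n\ge0}C_n(q,t,u)v^n,\qquad C_0=1.
\end{equation}

\begin{example}
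We group the terms of \eqref{eq:main} by the composition $(|\mu^0|,\ldots,|\mu^r|)$, and write $s_\lambda$ for $s_\lambda(q,t)$ in this example. For $n=3$, the compositions $3,21,12,111$ contribute $s_3+s_{11}$, $u(s_2+s_1)$, $u^2s_1$, and $u^3$. For $n=4$, the contributions are
\[
\begin{array}{c|l||c|l}
4&s_6+s_{41}+s_{31}&211&u^3(s_2+s_1)\\
31&u(s_5+s_4+s_3+s_{31}+s_{21}+s_{11})&121&u^4(s_2+s_1)\\
22&u^2(s_4+s_3+s_2+s_{21}+s_{11})&112&u^5s_1\\
13&u^3(s_3+s_{11})&1111&u^6.
\end{array}
\]
At $q=t=1$ their sum is $14+21u+15u^2+10u^3+5u^4+2u^5+u^6=F_{\delta_4}(u)$.
\end{example}

\subsection{A second expansion}

Define $\cJ[X]=\sum_\rho\omega_\rho\Ht_\rho[X]$. The next identity is a close relative of the summation formulas for Pieri coefficients in \cite{GHag02}.

\begin{lemma}\label{lem:coproduct}
We have $\cJ[X+Y]=\sum_{\sigma,\nu}\omega_\sigma\omega_\nu S_{\sigma\nu}\Ht_\sigma[X]\Ht_\nu[Y]$.
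\end{lemma}

\begin{proof}
Write $\Ht_\sigma\Ht_\nu=\sum_\lambda d^\lambda_{\sigma\nu}\Ht_\lambda$. By \eqref{eq:cauchy}, $\Ht_\lambda[X+Y]/w_\lambda=\sum d^\lambda_{\sigma\nu}\Ht_\sigma[X]\Ht_\nu[Y]/(w_\sigma w_\nu)$. It therefore suffices to prove $\sum_\lambda d^\lambda_{\sigma\nu}T_\lambda^2=T_\sigma^2T_\nu^2S_{\sigma\nu}$.

Consider the linear functional $\Theta(g)=\sum_\rho a^{|\rho|}T_\rho\,g[-D_\rho]/w_\rho$. Substituting $X=-aD_\sigma$ in \eqref{eq:GHT} and using the symmetry of $S$ gives
\[
\Theta(\Ht_\sigma\Ht_\nu)=\Omega[a/M]\,\tau_\sigma\tau_\nu\,\Pi_\sigma(a)\Ht_\nu[1-aD_\sigma].
\]
In particular, $\Theta(\Ht_\lambda)=\Omega[a/M]\tau_\lambda\Pi_\lambda(a)$. Hence $\sum_\lambda d^\lambda_{\sigma\nu}\tau_\lambda\Pi_\lambda(a)=\tau_\sigma\tau_\nu\Pi_\sigma(a)\Ht_\nu[1-aD_\sigma]$. Now compare coefficients of $a^{|\sigma|+|\nu|}$.
\end{proof}

\begin{proposition}\label{prop:second}
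With $\mu^0=(1)$, and the sum over sequences of partitions almost all of which are empty,
\[
\Psi_{(1)}(v,a)=\sum_{\mu^1,\mu^2,\ldots}\ \prod_{r\ge1}\omega_{\mu^r}(u^{2r-1}v)^{|\mu^r|}\Pi_{\mu^r}(au^r)\prod_{r\ge0}\cJ\bigl[u^{2r}v(1-au^rD_{\mu^r}-au^{r+1}D_{\mu^{r+1}})\bigr].
\]
\end{proposition}

\begin{proof}
Define two more matrices by
\begin{align*}
\sB(v,a)_{\mu\nu}&=\omega_\nu(uv)^{|\nu|}\Pi_\nu(ua)\,\cJ[v(1-aD_\mu-uaD_\nu)],\\
\sC(v,a)_{\mu\nu}&=\omega_\nu v^{|\nu|}\Pi_\nu(ua)\sum_\rho\omega_\rho S_{\mu\rho}\Ht_\rho[-avD_\nu].
\end{align*}
Lemma~\ref{lem:coproduct}, with $X=v(1-aD_\mu)$ and $Y=-uavD_\nu$, gives $\sB(v,a)=\sA(v,a)\sC(uv,a)$. Next, $S_{\mu\rho}\Ht_\rho[-avD_\sigma]=\Ht_\rho[-avD_\mu]S_{\rho\sigma}$. Together with \eqref{eq:duality}, this shows that the $(\mu,\nu)$ entry of $\sC(v,a)\sA(uv,ua)$ is
\[
\omega_\nu(uv)^{|\nu|}\Pi_\nu(ua)\sum_{\rho,\sigma}\omega_\rho\omega_\sigma S_{\rho\sigma}\Ht_\rho[-avD_\mu]\,\Ht_\sigma[v(1-uaD_\nu)].
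\]
By Lemma~\ref{lem:coproduct}, this is again $\sB(v,a)_{\mu\nu}$. Thus $\sC(v,a)\sA(uv,ua)=\sA(v,a)\sC(uv,a)$.

It follows that $\sC(v,a)\Psi(uv,ua)$ satisfies the conditions of Definition~\ref{def:Psi}, so it equals $\Psi(v,a)$. Therefore $\Psi(v,a)=\sB(v,a)\Psi(u^2v,ua)$. Iterating this relation gives the formula.
\end{proof}

\subsection{Heights of Tamari intervals}

Let $\varphi(x)$ be the generating function of Tamari intervals in which $v$ records the size, $q$ the height, and $x$ the number of returns of the lower Dyck path. Thus $\varphi(1)=1+\sum_{n\ge1}F_{\delta_n}(q)v^n$. The $q$-analogue of the functional equation for Tamari intervals \cite{BFPR11} (see also \cite[\S3.2]{Cha17}) states that
\begin{equation}\label{eq:tamari}
(qx-1)(\varphi(x)-1)=vx\,\varphi(x)\bigl(qx\,\varphi(qx)-\varphi(1)\bigr).
\end{equation}

\begin{theorem}\label{thm:tamari}
For $n\ge1$, $C_n(q,1,1)=F_{\delta_n}(q)$.
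\end{theorem}

\begin{proof}
Set $a=u=1$. For an alphabet $B$, define a series $\Psi[B]$ in $v$ recursively by
\[
\Psi[B]=1+\sum_{\nu\ne\varnothing}\omega_\nu v^{|\nu|}\Ht_\nu[MB]\,\Psi[B_\nu],
\]
so that $\Psi[1]=\sum C_n(q,t,1)v^n$. By \eqref{eq:cauchy}, the recursion says that $\Psi[B]=\theta(\sum_ne_n[XB])$, where $\theta$ is the linear map $\Ht_\nu[X]\mapsto v^{|\nu|}T_\nu^2\Psi[B_\nu]$. At $t=1$ we have $\Ht_\nu=\prod_i(q;q)_{\nu_i}h_{\nu_i}[X/(1-q)]$ \cite{GH96}. These functions still form a basis, so the recursion specializes to $t=1$. We show that its solution there is $\Psi[B]=\prod_{x\in B}\varphi(x)$.

With this choice $\theta$ is a ring homomorphism, since $B_\nu=\sum_i(1+q+\cdots+q^{\nu_i-1})$ at $t=1$. Put
\[
G(x)=\theta\Bigl(\sum_k(-x)^kh_k[X/(1-q)]\Bigr)=\sum_kg_kx^k,\qquad
g_k=\frac{(-v)^kq^{k(k-1)}}{(q;q)_k}\prod_{i=0}^{k-1}\varphi(q^i).
\]
Then $\theta(\sum_ne_n[XB])=\prod_{x\in B}G(qx)/G(x)$, so we must prove that $G(qx)/G(x)=\varphi(x)$. We claim that
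\begin{equation}\label{eq:linear}
(qx-1)\bigl(G(qx)-G(x)\bigr)=vx\bigl(qx\,G(q^2x)-\varphi(1)G(qx)\bigr).
\end{equation}
The coefficient of $x$ is $-v\varphi(1)$ on both sides. For $k\ge1$, multiply the coefficients of $x^{k+1}$ by $\varphi(q^{k-1})/(qg_k)$. Their equality then becomes \eqref{eq:tamari} at $x=q^{k-1}$, which proves the claim. Dividing \eqref{eq:linear} by $G(x)$ shows that $G(qx)/G(x)$ satisfies \eqref{eq:tamari} with the same constant $\varphi(1)$. That equation determines its solution one power of $v$ at a time.
\end{proof}

\section{Polynomials vanishing on diagonals}\label{sec:diagonals}

\subsection{Leading terms}

Let $\Gamma$ be a graph whose vertices, called \emph{colors}, are even or odd, with loops at exactly the even colors. Given a number of points of each color, let $\cF^d(\Gamma)$ be the space of polynomials in those points of $\C^d$ that are symmetric in the points of each even color, are alternating in the points of each odd color, and vanish when two points of adjacent colors coincide. There may also be a \emph{root}: a single point, with an odd color $o$ of its own, that is fixed at the origin.

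Now let $\Gamma$ be a star with even center $e$, one or two odd leaves $\psi,\psi'$, and possibly the leaf $o$. We expand polynomials in the last coordinates of the points. A point of color $e$ whose last coordinate has exponent $h$ receives the new color $e_h$, and we define $\psi_i,\psi'_i$ in the same way. Choose integer weights $\wt(e_h)$, $\wt(\psi_i)$, $\wt(\psi'_i)$ that are strictly convex in the index, and filter $\cF^{d+1}(\Gamma)$ by the largest total weight of a monomial.

We call the weights \emph{admissible} if the following conditions hold. For each leaf $\psi\ne o$ and each value of $h+i$, a unique pair $(h,i)$ minimizes $\wt(e_h)+\wt(\psi_i)$. These pairs form a lattice path that begins with an $e$-step and has no two consecutive $\psi$-steps and no three consecutive $e$-steps. Finally, no $\psi$-step occurs at the same $h$ as a $\psi'$-step.

Let $\Gt$ be the graph on the new colors whose edges are $e_he_h$, $e_he_{h+1}$, $oe_0$, and $e_h\psi_i$ for $(h,i)$ on the path of $\psi$, and likewise for $\psi'$. Then
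\begin{equation}\label{eq:leading}
\gr\cF^{d+1}(\Gamma)\subseteq\bigoplus\cF^d(\Gt),
\end{equation}
where the sum is over all ways to refine the numbers of points. Indeed, suppose that two points of adjacent colors agree in their first $d$ coordinates. Then the coefficients with a given sum of their two exponents add up to zero. If the term of least weight in this sum is a leading term, then all other terms are zero. For $e_he_{h+1}$ there are two terms of least weight, and they are equal by symmetry. For $d=0$ and the color $e$ alone, this is the Rogers--Ramanujan degeneration of \cite{FS94}.

\begin{lemma}\label{lem:three}
For admissible weights, \eqref{eq:leading} is an equality when there are at most three points, including the root. Consequently, it is an equality over the open set on which no four points coincide in $\C^d$.
\end{lemma}

\begin{proof}
Each space $\cF$ is the kernel of restriction to the disjoint union of the diagonals indexed by edges. Let $u$ record the last degree. Over each color or edge of $\Gamma$ not involving $o$, the graph $\Gt$ has exactly one color or edge in each degree, and over $oe$ it has only $oe_0$. So the sources and targets of restriction have the same Hilbert series on both sides of \eqref{eq:leading}. It remains to compare cokernels.

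The cokernel is zero unless there are three points spanning a path or a triangle. Factor out translations. For a path, the cokernel is one-dimensional, and exchanging the ends acts by $-1$. For a triangle, it is the standard representation of $\fS_3$ in degree zero, together with one trivial representation in degree one for each coordinate. Hence a triangle with $j$ distinct colors contributes $j-1$ in degree zero, and a path whose ends have distinct colors or the same odd color contributes $1$.

Let $\sigma$ be this degree-zero contribution for a triple of colors of $\Gamma$, and let $\kappa$ be $1$ for a triangle and $0$ for a path. We must check that the triangles of $\Gt$ over the triple have generating function $\kappa/(1-u)$, and that the degree-zero contributions have generating function $(\sigma+u\kappa)/(1-u)$. The denominators are omitted if the triple contains $o$.

For $eee$ we have $(\sigma,\kappa)=(0,1)$. The triangles are $e_h^3$, $e_h^2e_{h+1}$, $e_he_{h+1}^2$, and the paths are $e_he_{h+1}e_{h+2}$, as required.

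For $ee\psi$ we have $(\sigma,\kappa)=(1,1)$. There is a triangle $e_h^2\psi_i$, contributing $1$, for each vertex of the lattice path, and a triangle $e_he_{h+1}\psi_i$, contributing $2$, for each $e$-step. This is one triangle in each degree. The paths correspond to the noninitial vertices $(h,i)$ and have degree $2h+i$. They are $e_{h-1}\psi_ie_{h+1}$, $\psi_{i-1}e_he_{h+1}$, or $e_{h-1}e_h\psi_{i+1}$, according as the steps at the vertex are $ee$, $\psi e$, or $e\psi$. The total is $(1+u)/(1-u)$.

For $\psi e\psi$ and $\psi e\psi'$ we have $(\sigma,\kappa)=(1,0)$. In the first case, vertices give $\psi_ie_h\psi_i$ and $\psi$-steps give $\psi_ie_h\psi_{i+1}$, one in each degree. In the second case, the triples $(i,h,i')$ form a single lattice path, by the last admissibility condition.

Over $oee$ there are the triangle $oe_0^2$ and the path $oe_0e_1$. Over $oe\psi$ there is only $oe_0\psi_0$. This completes the check. The last assertion follows because, \'etale locally, both filtered modules are tensor products over the groups of coincident points.
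\end{proof}

\begin{corollary}\label{cor:free}
For the star $\Gamma$ with leaves $\psi,\psi'$, the module $\cF^2(\Gamma)$ is free over the ring of polynomials in the first coordinates that are symmetric in each color.
\end{corollary}

\begin{proof}
The weights $h^2$, $2i^2$, $2i(i+1)$ for $e_h,\psi_i,\psi'_i$ are admissible. Each $\cF^1(\Gt)$ is a product of differences times a ring of partially symmetric polynomials, so it is free. The complement of the open set $U$ of Lemma~\ref{lem:three} has codimension at least three in an affine space. Hence free modules have the same sections on $U$ and have no $H^1$ there. Since the vanishing conditions can be checked on $U$, each step of the filtration equals its module of sections on $U$. The filtration is finite in each degree, so \eqref{eq:leading} is an equality by induction along it.
\end{proof}

\subsection{A complex in three-space}

A \emph{type} is a triple $c=(n,k,\epsilon)$, where $\epsilon\in\{0,1\}$ records the presence of a root. Put $N=n+\epsilon$, assume that $N+k\ge1$, and let
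\[
Y^d_c=\Sym^n\C^d\times\Sym^k\C^d.
\]
A point of $Y_c^d$ is a pair of multisets. All elements at one location, including the root if it is there, form a \emph{cluster}, which has a type of its own. We stratify $Y_c^d$ by the types of the clusters, and write $\Delta$ for the stratum with one cluster. A stratum with cluster types $c_1,\ldots,c_r$ has an \'etale \emph{chart}, namely the open subset of $\prod Y^d_{c_i}$ on which different factors have disjoint supports.

A type is \emph{small} if $N\le3$, and a stratum is small if all its clusters are. The small strata form an open set $U^d_c$. Let $\pi\colon Y_c^3\to Y_c^2$ forget the coordinate $z$ of $(x,y,z)$. The degrees in $x,y,z$ are recorded by $q,t,u$.

\begin{definition}\label{def:C}
Let $\cC^j_c$ be the space of polynomials $f(E;P;Q)$ in $j$ points $E_i$, $n-j$ points $P_i$, and $k-j$ points $Q_i$ of $\C^3$ with the following properties. They are symmetric in $E$, alternating in $P$, and symmetric in $Q$. They vanish when some $E_i$ equals another $E_l$ or some $P_l$. If $\epsilon=1$, they also vanish when some $E_i$ or $Q_i$ is the origin. Define
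\[
(\partial f)(E_0,\ldots,E_j;P;Q)=\sum_{i=0}^jf(E_0,\ldots,\widehat{E_i},\ldots,E_j;\ E_i,P;\ E_i,Q).
\]
\end{definition}

The map $\partial$ preserves the vanishing conditions, and $\partial^2=0$ because $f$ is alternating in $P$ and symmetric in $Q$. Through the multisets $E\cup P$ and $E\cup Q$, we regard $\cC_c$ as a complex of sheaves on $Y_c^3$. It is invariant under permutations of the coordinates, and on a chart it is the exterior product of the $\cC_{c_i}$.

Give $E,P,Q$ the colors $e,\psi,\phi$, and choose
\[
\wt(e_h)=2(h+1)^2,\qquad\wt(\psi_i)=3(i+1)^2,\qquad\wt(\phi_r)=6r^2.
\]
The lattice path of $\psi$ repeats the steps $e,\psi,e,e,\psi$, so the weights are admissible. The colors of $\Gt$ fall into groups
\begin{equation}\label{eq:chain}
\{o\},\quad(e_0,\psi_0,e_1),\quad\{e_2,\psi_1\},\quad(e_3,\psi_2,e_4),\quad\{e_5,\psi_3\},\quad\ldots
\end{equation}
We call $\{e_{3r-1},\psi_{2r-1}\}$ \emph{node} $r$, with node $0$ the root, and we call $(e_{3r},\psi_{2r},e_{3r+1})$ \emph{block} $r$. Every node and every block is a clique. The remaining edges join $e_{3r}$ to all of node $r$, and $e_{3r+1}$ to all of node $r+1$.

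By the Cauchy--Schwarz inequality, $\wt(e_{i+r})\le\wt(\psi_i)+\wt(\phi_r)$, with equality exactly when $i=2r-1$. Thus $\partial$ respects the filtration, and $\gr\partial$ only merges points of colors $\psi_{2r-1}$ and $\phi_r$ into a point of color $e_{3r-1}$.

\section{Complexes from Hilbert schemes of the plane}\label{sec:planar}

\subsection{Amplitude and depth}

All complexes below are bounded, quasi-coherent, and equivariant for the torus that scales the coordinates. We work in the derived category. For a stratum $\Sigma$, write $\amp_\Sigma\cK\le p$ if $\cK$ has no cohomology above degree $p$ in a neighborhood of $\Sigma$. Write $\dep_\Sigma\cK\ge p$ if the local cohomology sheaves $\mathcal H^i_\Sigma(\cK)$ vanish for $i<p$. We omit the subscript when $\Sigma=\Delta$. Both kinds of bound are preserved by extensions and add under exterior products.

\begin{lemma}\label{lem:ext}
Let $U$ be an open union of strata. Suppose that for each stratum $\Sigma$ outside $U$ there is an integer $p$ with $\amp_\Sigma\cK\le p$ and $\dep_\Sigma\cL\ge p+s$. Then $\Ext^i(\cK,\cL)\to\Ext^i(\cK|_U,\cL|_U)$ is bijective for $i\le s-2$.
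\end{lemma}

\begin{proof}
Adjoin the strata one at a time, so that $\Sigma$ is closed in the current open set. The fiber of the restriction map is $R\mathrm{Hom}(\cK,R\Gamma_\Sigma\cL)$. It depends only on a neighborhood of $\Sigma$, and it has no cohomology below degree $s$.
\end{proof}

\subsection{The planar pieces}

Let $R=\C[x,y]$ and $\fm=(x,y)$. On the Hilbert scheme $H_m$ of $m$ points in the plane, let $0\to I\to R\otimes\cO\to B\to0$ be the tautological sequence and let $\cO(1)=\det B$. We use the following facts from \cite{Hai01,Hai02}.
\begin{enumerate}
\item[(H1)] $H_m$ is smooth of dimension $2m$ with trivial canonical bundle. For $m\ge1$, the fibers of $H_m\to\Sym^m\C^2$ have dimension at most $m-1$. As a sheaf on $H_m\times\C^2$, the ideal $I$ has local projective dimension at most $1$.
\item[(H2)] The ideal $J_s\subseteq R^{\otimes s}$ of the locus where two points coincide is generated by the alternating polynomials and is free over $\C[x_1,\ldots,x_s]$. By translation invariance, its projective dimension is at most $s-1$ for $s\ge1$.
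\item[(H3)] For the Procesi bundle $\mathcal P$, the bundles $\mathcal P\otimes B^{\otimes l}$ have no higher cohomology, and $R^{\otimes m}\otimes R^{\otimes l}$ maps onto their sections. Moreover, $H^0(\mathcal P)=R^{\otimes m}$ and $H^0(\mathcal P(1))=J_m\otimes\sgn$.
\item[(H4)] The equivariant Euler characteristic of a bundle $V$ is $\sum_{\mu\vdash m}T_\mu[V_\mu]/w_\mu$. At the fixed point $\mu$, the fibers of $B$ and $\mathcal P$ have characters $B_\mu$ and $\Ht_\mu$. In particular, $\cJ$ is the sum of the Frobenius series of the $J_s\otimes\sgn$.
\end{enumerate}
The bundle $\Lambda^jB$ is the summand of $\mathcal P$ that is alternating in $j$ points and symmetric in the others, as one checks outside codimension two. We record three consequences of (H3). First, $R\Gamma(\Lambda^jB(1))$ is the part of $J_m$ that is symmetric in $j$ points and alternating in the others. Second, $\Lambda^jB(1)\otimes I$ has no higher cohomology. Third, $\Lambda^jB^*$ has no higher cohomology, by Grothendieck duality, since $H^0(\mathcal P)$ is Cohen--Macaulay.

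Fix a type $c$. A \emph{distribution} $\ell$ assigns $m_r$ points to node $r$, with $m_0=\epsilon$, assigns $k_r$ points to $\phi_r$, and assigns $b_r,f_r,b'_r$ points to the three colors of block $r$. With $s_r=b_r+f_r+b_r'$, we require
\[
N=\sum(m_r+s_r),\qquad k=\sum(k_r+b_r+b'_r).
\]
Its \emph{$z$-degree} is $\sum_{r\ge1}(2r-1)m_r+\sum_{r\ge0}\bigl(rk_r+3rb_r+2rf_r+(3r+1)b'_r\bigr)$.

\begin{definition}\label{def:pieces}
Let $I_r$, $B_r$, $\cO_r(1)$ be the sheaves on $H_{m_r}$, where $H_{m_0}$ is replaced by the origin if $\epsilon=1$. Let $\mathcal B_r$ be the part of
\[
J_{s_r}\otimes^L_{R^{\otimes s_r}}\bigl(I_r^{\otimes b_r}\otimes R^{\otimes f_r}\otimes I_{r+1}^{\otimes b'_r}\bigr)
\]
that is symmetric in the first $b_r$ points, alternating in the next $f_r$, and symmetric in the last $b'_r$. The \emph{piece} indexed by $\ell$ is the complex
\[
\cK_\ell=R\Gamma\Bigl(\prod_rH_{m_r},\ \bigotimes_r\cO_r(1)\otimes\Sym^{k_r}I_r\otimes\mathcal B_r\Bigr)\Bigl[-\sum_r(b_r+b'_r)\Bigr]
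\]
on $Y_c^2$. Unmarked tensor products are derived and are taken over the structure sheaf of $\prod H_{m_r}$.
\end{definition}

Hilbert schemes, their tautological sheaves, and the ideals $J_s$ all factor over disjoint supports. Hence, on a chart, $\cK_\ell$ is a direct sum of exterior products of pieces of types $c_i$.

Let $\cT_{\ell,\bj}$ be defined like $\cK_\ell$, but with $\Lambda^{j_r}B_r$ in place of $\Sym^{k_r}I_r$ and with no shift. There are exact sequences
\begin{equation}\label{eq:koszul}
0\to\Sym^kI\to\Sym^kR\otimes\cO\to\Sym^{k-1}R\otimes B\to\Sym^{k-2}R\otimes\Lambda^2B\to\cdots.
\end{equation}
They express $\cK_\ell$ as an iterated extension of the complexes $\cT_{\ell,\bj}\otimes\bigotimes_r\Sym^{k_r-j_r}R$, moved up by $\sum(j_r+b_r+b'_r)$ degrees. Each free point adds $2$ to the depth, so for $N\ge1$,
\begin{equation}\label{eq:KT}
\dep\cK_\ell\ge k+\min_{\bj}\dep\cT_{\ell,\bj}.
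\end{equation}

Let $K$ and $L$ be the numbers of nonempty nodes and nonempty blocks, and let $\beta$ be the number of even block points that are adjacent to a nonempty node. Letting the root move freely changes neither amplitude nor depth, so we treat it as an ordinary node of size one.

\begin{lemma}\label{lem:crude}
For $N\ge1$, we have $\amp\cT_{\ell,\bj}\le\sum m_r-K$ and $\dep\cT_{\ell,\bj}\ge N+K+L-2-\beta$.
\end{lemma}

\begin{proof}
The complex is a summand of the direct image of a complex on the smooth variety $\prod H_{m_r}\times\prod(\C^2)^{s_r}$. By (H1) and (H2), the latter is locally a complex of free sheaves in degrees from $-(\beta+\sum s_r-L)$ to $0$. The fibers have dimension at most $\sum m_r-K$, and the preimage of $\Delta$ has codimension at least $\sum m_r+K+2\sum s_r-2$. Both bounds follow.
\end{proof}

Let $\cF_{\ell,\bj}$ be the module $\cF^2(\Gt)$ in which node $r\ge1$ has $j_r$ even and $m_r-j_r$ odd points, and the blocks are as in $\ell$. It is identified with $\cT_{\ell,\bj}$ where all points are distinct.

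\begin{lemma}\label{lem:short}
This identification extends to an isomorphism $\cT_{\ell,\bj}\cong\cF_{\ell,\bj}$, and the depth is at least $N-1$, in the following cases.
\begin{enumerate}
\item[(a)] All points lie in one node and one even block color adjacent to it.
\item[(b)] All points lie in one node, one even block color adjacent to it, and one other color of that block. The node and the other color each contain either only odd points or at most one point.
\item[(c)] $N\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscripts. In cases (a) and (b), (H2) and Corollary~\ref{cor:free} give $\dep\cF\ge N-1$. Let the node have $m$ points and the adjacent even color $b$ points. If $m=0$ or $b=0$, the isomorphism follows from (H3). Otherwise we use induction on $N$. Both cases pass to subclusters, so $\cT\cong\cF$ outside $\Delta$. Lemma~\ref{lem:crude} gives $\amp\cT\le m-1$ and $\dep\cT\ge N-b$.

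Suppose that $N-b\ge2$. By Lemma~\ref{lem:ext}, the isomorphism extends to a map $\cF\to\cT$. Its cone is supported on $\Delta$, so the cohomology of the cone is its local cohomology. It therefore vanishes below degree $\min(N-b,N-2)$, and it also vanishes above degree $\amp\cT$. If $N\ge m+2$, these two ranges cover all degrees. If $N=m+1$, then $\cT=R\Gamma(\Lambda^jB(1)\otimes I)$ has amplitude $0$, and again they do.

Suppose that $N-b=1$. Place the single point of the node at the origin, so that $\cT=(J_b\otimes^L\fm^{\otimes b})^{\fS_b}$. Since $\amp\cT\le0$ and $\dep\cT\ge1$, this is a submodule of $\cF=J_{b+1}^{\fS_b}$. The alternating polynomials in $b+1$ points restrict to $\Lambda^b\fm$. By (H2), $\cF=\Lambda^b\fm\cdot\Lambda^bR\subseteq\fm^{\otimes b}J_b$, so $\cT=\cF$.

In case (c), every remaining configuration is an exterior product of smaller ones or consists of two block points adjacent to a node of size one. In the latter case both sides are the product of two diagonal ideals in independent variables, which has depth $2$.
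\end{proof}

\begin{proposition}\label{prop:filtration}
Over $U_c^2$, the part of $\pi_*\cC_c$ of any given $z$-degree is a finite iterated extension of the pieces $\cK_\ell$ of that $z$-degree, each occurring once.
\end{proposition}

\begin{proof}
The points $Q_i$ contribute a tensor factor to $\cC_c^j$ that is spanned by monomials. By Lemma~\ref{lem:three} and \eqref{eq:chain}, $\gr\cC_c$ is therefore, over $U_c^2$, a direct sum over $\ell$ of complexes with terms
\[
\cF_{\ell,\bj}\otimes\Sym^{k_0}I_0\otimes\bigotimes_{r\ge1}\Sym^{k_r-j_r}R.
\]
Apply \eqref{eq:koszul} to $\cK_\ell$ at the nodes $r\ge1$. By Lemma~\ref{lem:short}(c), this represents $\cK_\ell|_{U_c^2}$ by a complex with the same torsion-free terms. Where the points are distinct, its differential evaluates a point of color $\phi_r$ at an odd point of node $r$ and makes that point even. After rescaling the terms, this is $\gr\partial$.
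\end{proof}

\subsection{Uniform bounds}

For a type $c$, define
\[
p(c)=\begin{cases}\min(N,k),&k\le1,\\ \max\bigl(\min(N,k),N-2\bigr),&k\ge2,\end{cases}
\qquad d(c)=\min\bigl(N+k-1,\max(N,k)\bigr).
\]
Then $p(c)\le d(c)$. If $c$ is split into types $c_i$, then $\sum p(c_i)\le p(c)$. For a stratum $\Sigma$, let $p(\Sigma)$ be the sum of $p$ over its clusters. The essential feature of the next bounds is that they do not depend on $\ell$.

\begin{proposition}\label{prop:bounds}
Every piece of type $c$ satisfies $\amp\cK_\ell\le p(c)$ and $\dep\cK_\ell\ge d(c)$. If $c$ is not small, then $\dep\cK_\ell\ge p(c)+3$.
\end{proposition}

\begin{proof}
If $N=0$, the piece is a product of symmetric powers of $R$, of amplitude $0$ and depth $2k-2$. Assume that $N\ge1$.

\emph{Amplitude.} If $k\le1$, the bound holds because $\cO(1)$ and $I(1)$ have no higher cohomology. Let $k\ge2$, and put $f=\sum f_r$. By (H1), $\amp\cK_\ell\le N-K-f$. This suffices if $K+f\ge2$ or $k\ge N-1$. If $K=0$, the amplitude is at most the shift, which is at most $\min(N,k)$.

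There remains the case $K=1$, $f=0$, $k\le N-2$. Let the nonempty node be node $r$, of size $m$. The shift is $N-m$, so $k_r\le m-2$, and we must show that the cohomology in the top degree $m-1$ on $H_m$ vanishes. This cohomology is right exact. Since $J_s$ is generated by alternating polynomials, the degree-zero cohomology sheaf of the complex on $H_m$ is a quotient of a sum of copies of
\[
\cO(1)\otimes\Sym^{k_r}I\otimes\Lambda^{b'_{r-1}}I\otimes\Lambda^{b_r}I.
\]
Each $\Lambda^bI(1)$ is a quotient of $\Lambda^{m+b}R\otimes\cO$. So it is enough to show that $H^{m-1}(\Sym^{k_r}I(-1))=0$. This follows from \eqref{eq:koszul}, because $k_r\le m-2$ and $\Lambda^jB(-1)=\Lambda^{m-j}B^*$ has no higher cohomology.

\emph{Depth.} By \eqref{eq:KT} and Lemma~\ref{lem:crude},
\begin{equation}\label{eq:depth}
\dep\cK_\ell\ge N+k+K+L-2-\beta.
\end{equation}
If $\beta=0$, this is at least $N+k-1$. If $\beta>0$, then $K,L\ge1$ and $\beta\le\min(N,k)$, so it is at least $\max(N,k)$. Hence $\dep\cK_\ell\ge d(c)$.

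Now let $N\ge4$. For $k\le1$ we already have $d(c)\ge p(c)+3$. For $k\ge2$, it suffices to prove that the depth is at least $\max(N+1,k+3)$. Note that $N+k-1$ is at least this large, so we may assume that $\beta>0$. The bound \eqref{eq:depth} then suffices unless
\[
k-\beta+K+L\le2\qquad\text{or}\qquad N-\beta+K+L\le4.
\]
In the first case $K=L=1$ and $k=\beta$, so $\bj=0$ and Lemma~\ref{lem:short}(b) applies. In the second case there are two possibilities. If $K=L=1$ and $N-\beta\le2$, then Lemma~\ref{lem:short}(a) or (b) applies. Otherwise $K=1$, $L=2$, and $N-\beta=1$. After placing the single point of the node at the origin, $\cT_{\ell,\bj}$ is then an exterior product of two complexes covered by Lemma~\ref{lem:short}(a). In all these cases $\dep\cT_{\ell,\bj}\ge N-1$, and \eqref{eq:KT} gives $\dep\cK_\ell\ge N+k-1$.
\end{proof}

\section{Symmetry in three parameters}\label{sec:symmetry}

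\subsection{The canonical extension}

We extend $\cC_c$ from the small strata by Deligne's truncation procedure, as in the theory of perverse coherent sheaves \cite{AB10}.

\begin{lemma}\label{lem:canonical}
Up to unique isomorphism, there is exactly one complex $\cE_c$ on $Y_c^3$ that extends $\cC_c|_{U_c^3}$ and satisfies
\begin{equation}\label{eq:IC}
\amp_\Sigma\le p(\Sigma)\qquad\text{and}\qquad\dep_\Sigma\ge p(\Sigma)+2
\end{equation}
along every stratum $\Sigma$ that is not small.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:ext}. For existence, note that the amplitude bound also holds on small strata, because $\cC_c^j=0$ for $j>\min(N,k)$. Adjoin the other strata in order of decreasing dimension. Let $V$ be the open union of the strata whose closures contain $\Sigma$, and let $j\colon V\setminus\Sigma\to V$ be the inclusion. Every stratum $\Sigma'$ of $V$ has $p(\Sigma')\le p(\Sigma)$. Hence the truncation $\tau_{\le p(\Sigma)}Rj_*$ extends the complex already constructed on $V\setminus\Sigma$. It satisfies \eqref{eq:IC} because $R\Gamma_\Sigma Rj_*=0$. Glue it to the previous complex along $V\setminus\Sigma$.
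\end{proof}

If $\epsilon=0$, the construction can be carried out on configurations with center of mass zero. So $\cE_c$, like every piece, is pulled back from that subspace.

\begin{theorem}\label{thm:decomposition}
The part of $\pi_*\cE_c$ of any given $z$-degree is a finite iterated extension of the pieces $\cK_\ell$ of that $z$-degree, each occurring once.
\end{theorem}

\begin{proof}
For small $c$ this is Proposition~\ref{prop:filtration}. Let $c$ not be small, and use induction on $N+k$.

By Proposition~\ref{prop:bounds} and the charts, every piece satisfies $\amp_\Sigma\le p(\Sigma)$ and $\dep_\Sigma\ge p(\Sigma)+3$ along each stratum outside $U_c^2$. So does every iterated extension of pieces. By Lemma~\ref{lem:ext} with $s=3$, the successive extension classes in Proposition~\ref{prop:filtration} extend from $U_c^2$ to $Y_c^2$. We obtain an iterated extension of the pieces that satisfies \eqref{eq:IC} on $Y_c^2$ and agrees over $U_c^2$ with the given part of $\pi_*\cE_c$. By Lemma~\ref{lem:ext} with $s=2$, it remains to prove that $\pi_*\cE_c$ also satisfies \eqref{eq:IC} on $Y_c^2$. The amplitude bound holds because $\pi$ is affine and clusters in $\C^3$ refine clusters in $\C^2$.

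We turn to the depth. For a type $c'$ with smaller $N+k$, induction and Proposition~\ref{prop:bounds} show that the depth of $\cE_{c'}$ along $\pi^{-1}(\Delta)$ is at least $d(c')$, and is at least $p(c')+3$ if $c'$ is not small. The depth along the smaller closed set $\Delta\subseteq Y^3_{c'}$ is then at least $d(c')\ge p(c')$ as well. It follows that, on a chart of $Y_c^3$ with at least two factors, the exterior product of the $\cE_{c_i}$ satisfies \eqref{eq:IC}. By uniqueness, it is the pullback of $\cE_c$.

Let $\Sigma\subseteq Y_c^2$ be a stratum that is not small, and consider a point of $\pi^{-1}(\Sigma)$ outside $\Delta\subseteq Y_c^3$. The depth of $\cE_c$ along $\pi^{-1}(\Sigma)$ near this point is bounded below by a sum over the clusters of $\Sigma$. A cluster $c'$ that remains a single cluster in $\C^3$ contributes at least $p(c')$, and at least $p(c')+2$ if it is not small. Suppose that $c'$, with parameters $N',k'$, splits into $r\ge2$ clusters $c_i$. Equating their planar centers of mass imposes $2(r-1)$ conditions on free coordinates, so the contribution is at least
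\[
D=\sum_id(c_i)+2(r-1).
\]
Since $d(c_i)\ge N_i-1$, we have $D\ge N'\ge p(c')$. Moreover, $d(c_i)\ge(N_i+k_i)/2$ unless $N_i+k_i=1$, in which case $d(c_i)=0$. If $N'\ge4$, this gives $D\ge(N'+k'-1)/2+2$, and hence $D\ge\min(N',k')+2$. Together with $D\ge N'$, we get $D\ge p(c')+2$. Thus the depth along $\pi^{-1}(\Sigma)$ is at least $p(\Sigma)+2$ away from $\Delta\subseteq Y_c^3$.

This settles every $\Sigma$ except $\Delta\subseteq Y^2_c$. For that stratum, let $Z=\pi^{-1}(\Delta)$ and let $j$ be the inclusion of $Y_c^3\setminus\Delta$. In the triangle
\[
R\Gamma_\Delta\cE_c\to R\Gamma_Z\cE_c\to Rj_*j^*R\Gamma_Z\cE_c,
\]
the first term vanishes below degree $p(c)+2$ by \eqref{eq:IC}, and the third does so by the previous paragraph. Hence so does the middle term.
\end{proof}

\subsection{Euler characteristics}

By Theorem~\ref{thm:decomposition}, the cohomology of $\cE_c$ is finite-dimensional in each tridegree. Let $\chi(\cE_c)$ be the alternating sum of the trigraded Hilbert series of its cohomology modules.

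\begin{theorem}\label{thm:euler}
We have
\[
\sum_{n,k\ge0}v^na^k\,\chi(\cE_{(n,k,1)})=\Psi_{(1)}(v,a)\prod_{(i,j,l)\in\N^3\setminus\{0\}}\frac1{1-aq^it^ju^l}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:decomposition}, the left side is a sum over the pieces, which we evaluate by (H4). A fixed point is a sequence $\mu^0=(1),\mu^1,\mu^2,\ldots$, and the ideal indexed by $\mu$ has Hilbert series $D_\mu/M$. After summing over $k_r$, the factor $\Sym^{k_r}I_r$ contributes
\[
\Omega[au^rD_{\mu^r}/M]=\Omega[au^r/M]\,\Pi_{\mu^r}(au^r).
\]
For $r\ge1$, node $r$ also contributes $\omega_{\mu^r}(u^{2r-1}v)^{|\mu^r|}$.

To evaluate a block, replace the two ideals by their free resolutions, whose classes are $D_{\mu^r}$ and $D_{\mu^{r+1}}$. Since $\cJ$ is the Frobenius series of $\bigoplus J_s\otimes\sgn$, the sum over $b_r,f_r,b'_r$ is
\[
\cJ\bigl[u^{2r}v-au^{3r}vD_{\mu^r}-au^{3r+1}vD_{\mu^{r+1}}\bigr].
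\]
The two minus signs account both for the sign twist on the even points and for the shift in Definition~\ref{def:pieces}. The product in the statement is $(1-a)\prod_{r\ge0}\Omega[au^r/M]$, and the remaining sum is $\Psi_{(1)}(v,a)$ by Proposition~\ref{prop:second}.
\end{proof}

\begin{theorem}\label{thm:symmetry}
The series $\Psi_{(1)}(v,a)$ is symmetric in $q,t,u$. For every $n$, $C_n(q,t,u)$ is a symmetric polynomial in $q,t,u$ with integer coefficients.
\end{theorem}

\begin{proof}
The complex $\cC_c$, the strata of $Y_c^3$, and the conditions \eqref{eq:IC} are invariant under permutations of $x,y,z$. By the uniqueness in Lemma~\ref{lem:canonical}, $\chi(\cE_c)$ is symmetric in $q,t,u$. It has no negative powers of $u$, so it lies in $\Z[[q,t,u]]$. By Theorem~\ref{thm:euler}, each coefficient of $\Psi_{(1)}(v,a)$ is a symmetric element of $\Z[[q,t,u]]$. By \eqref{eq:PsiC}, so is $C_n(q,t,u)$. Finally, \eqref{eq:main} has degree at most $\binom n2$ in $u$, and by symmetry the same holds in $q$ and $t$.
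\end{proof}

\begin{corollary}
There are integers $c_{n,\lambda}$ such that $C_n(q,t,u)=\sum_\lambda c_{n,\lambda}s_\lambda(q,t,u)$. Setting any one parameter to $0$ gives the $q,t$-Catalan polynomial in the other two, and setting any two parameters to $1$ gives $F_{\delta_n}$ in the third. In particular,
\[
C_n(1,1,1)=\frac{2}{n(n+1)}\binom{4n+1}{n-1}.
\]
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:tamari} and~\ref{thm:symmetry} with Chapoton's count \cite{Cha06}.
\end{proof}

\begin{remark}
The construction is related to coinvariants as follows. Let $V_j$ be the space of Definition~\ref{def:C} with $\epsilon=1$, $j$ points $E_i$, $n-j$ points $P_i$, and no points $Q_i$. Then $V_0$ is the space of alternating polynomials in three sets of variables. The image of the antisymmetrization map $V_1\to V_0$ contains every product of an alternating polynomial and an invariant without constant term. If $\cC_c$ is substituted for $\cE_c$ in Theorem~\ref{thm:euler}, then $C_n$ is replaced by the alternating sum of the Hilbert series of the $V_j$. Thus $C_n$ is this alternating sum, canonically corrected along the strata that are not small.
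\end{remark}

It remains open for which $n$ the polynomial $C_n(q,t,u)$ is Schur positive, and for which $n$ it is the character of the alternating trivariate harmonics. It would also be interesting to extend \eqref{eq:main} to the $r$-Tamari lattices and to the other principal lower order ideals of the stable Tamari lattice.

\begin{thebibliography}{99}

\bibitem{AB10} D.~Arinkin and R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10} (2010), 3--29.

\bibitem{Ber13} F.~Bergeron, \emph{Multivariate diagonal coinvariant spaces for complex reflection groups}, Adv. Math. \textbf{239} (2013), 97--108.

\bibitem{BPR12} F.~Bergeron and L.-F. Pr\'eville-Ratelle, \emph{Higher trivariate diagonal harmonics via generalized Tamari posets}, J. Comb. \textbf{3} (2012), 317--341.

\bibitem{BFPR11} M.~Bousquet-M\'elou, \'E.~Fusy, and L.-F. Pr\'eville-Ratelle, \emph{The number of intervals in the $m$-Tamari lattices}, Electron. J. Combin. \textbf{18} (2011), no.~2, Paper 31.

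\bibitem{Cha06} F.~Chapoton, \emph{Sur le nombre d'intervalles dans les treillis de Tamari}, S\'em. Lothar. Combin. \textbf{55} (2006), Art. B55f.

\bibitem{Cha17} F.~Chapoton, \emph{A note on Tamari intervals}, arXiv:1711.05027.

\bibitem{ST26} H.~Chau, S.~Daugherty, S.~Grate, M.~Haiman, J.~C. Mart\'inez Mori, and A.~Pun, \emph{The stable Tamari lattice}, arXiv:2610.39257.

\bibitem{Erc26} E.~Ercan, \emph{Counterexamples to Haiman's conjectures in every dimension greater than two}, arXiv:2611.41207.

\bibitem{GHag02} A.~M. Garsia and J.~Haglund, \emph{A proof of the $q,t$-Catalan positivity conjecture}, Discrete Math. \textbf{256} (2002), 677--717.

\bibitem{GH96} A.~M. Garsia and M.~Haiman, \emph{A remarkable $q,t$-Catalan sequence and $q$-Lagrange inversion}, J. Algebraic Combin. \textbf{5} (1996), 191--244.

\bibitem{GHT99} A.~M. Garsia, M.~Haiman, and G.~Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. \textbf{42} (1999), Art. B42m.

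\bibitem{Hai94} M.~Haiman, \emph{Conjectures on the quotient ring by diagonal invariants}, J. Algebraic Combin. \textbf{3} (1994), 17--76.

\bibitem{Hai01} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{Hai02} M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.

\bibitem{Mat26} K.~Mathew, \emph{The reversal symmetry of height in the stable Tamari lattice}, arXiv:2611.37811.

\bibitem{Pons23} V.~Pons, \emph{Combinatorics of the permutahedra, associahedra, and friends}, arXiv:2310.12687.

\bibitem{FS94} A.~V. Stoyanovsky and B.~L. Feigin, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. \textbf{28} (1994), 55--72.

\end{thebibliography}

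\end{document}
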